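\documentclass[a4paper]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\d{\mathrm{d}}
\newcommand{\R}{{\mathbb R}}

\begin{document}

\title[A short proof of orthonormal maximal estimates]
{A short proof of the sharp maximal estimates for orthonormal systems of wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35L05 (primary), 42B25 (secondary)}

\begin{abstract}
We give a short, elementary proof of the maximal estimates of Ko--Lee--Shiraki for the wave equation with orthonormal initial data, which are sharp up to the endpoint. The proof covers their whole range of summability exponents: $\beta\in[1,\infty]$ for $d=3$, $\beta\in[2,\infty]$ for $d\ge4$, and $\beta\in[1,2]$ for $d=2$. We cut frequency space into spherical shells of unit thickness and apply Plancherel's theorem directly to the density. The key case $\beta=2$ then reduces to a bound for the volume of the intersection of two shells. No Schatten duality, kernel estimates or Bessel asymptotics are needed.
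\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $d\ge2$. The half-wave equation $i\partial_tu+\sqrt{-\Delta}\,u=0$ with initial datum $f$ is solved by
\[
e^{it\sqrt{-\Delta}}f(x)=(2\pi)^{-d}\int_{\R^d}e^{i(x\cdot\xi+t|\xi|)}\widehat f(\xi)\,\d\xi .
\]
Write $I=[0,1]$, and let $B_r\subset\R^d$ be the open ball of radius $r$ about the origin. Almost everywhere convergence of the solution to $f\in H^s(\R^d)$ as $t\to0$ is governed by the maximal estimate
\begin{equation}\label{e:single}
\Big\|\sup_{t\in I}|e^{it\sqrt{-\Delta}}f|\Big\|_{L^q(B_1)}\lesssim\|f\|_{H^s}.
\end{equation}
For $q\ge2$, the regularity threshold for \eqref{e:single} is
\begin{equation}\label{e:sd}
s_d(q):=\max\Big\{\frac d2-\frac dq,\ \frac{d+1}4-\frac{d-1}{2q}\Big\}.
\end{equation}
This is due to Cowling \cite{Cowling} and Walther \cite{Walther} for $q=2$, and to Rogers--Villarroya \cite{RV08} for $q>2$. For estimates at the threshold, see \cite{CLL25, ALW}.

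\subsection{Extension to orthonormal systems}

A system of infinitely many fermions is described by an operator $\gamma_0=\sum_j\lambda_j\langle\,\cdot\,,f_j\rangle f_j$, where we take $(f_j)_j$ orthonormal in $H^s(\R^d)$ and $\lambda=(\lambda_j)_j\in\ell^\beta$. Under the half-wave flow, its density at time $t$ is
\[
\rho_{\gamma(t)}(x)=\sum_j\lambda_j|e^{it\sqrt{-\Delta}}f_j(x)|^2 .
\]
Strichartz estimates for such densities originate in \cite{FLLS, FS17}. Maximal estimates and pointwise convergence were first studied, for Schr\"odinger flows, by Bez--Lee--Nakamura \cite{BLN} and then by Bez--Kinoshita--Shiraki \cite{BKS}. The orthonormal version of \eqref{e:single} reads
\begin{equation}\label{e:max}
\Big\|\sup_{t\in I}\Big|\sum_j\lambda_j|e^{it\sqrt{-\Delta}}f_j|^2\Big|\,\Big\|_{L^{q/2}(B_1)}\lesssim\|\lambda\|_{\ell^\beta}.
\end{equation}
Kinoshita--Ko--Shiraki \cite{KKS} showed that it requires $s\ge s_d(2\beta)$, and obtained partial positive results for $d=2,3,4$. Since \eqref{e:max} contains \eqref{e:single}, the condition
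\begin{equation}\label{e:s}
s>\max\{s_d(q),\,s_d(2\beta)\}
\end{equation}
is the best one can hope for, apart from the endpoint.

\subsection{Main results}

The following three theorems are due to Ko--Lee--Shiraki \cite{KLS}. Our purpose is to give a simpler proof of them.

\subsubsection*{The result in $\R^3$}
In three dimensions, \eqref{e:s} is sufficient for all exponents.

\begin{theorem}[\cite{KLS}]\label{t:3}
Suppose that $d=3$, $q\in[2,\infty]$, $\beta\in[1,\infty]$, and that $s$ satisfies \eqref{e:s}. Then \eqref{e:max} is valid for every orthonormal system $(f_j)_j$ in $H^s(\R^3)$ and every $\lambda\in\ell^\beta$.
\end{theorem}

\subsubsection*{The results for $d\ge4$ and $d=2$}
In the other dimensions, \eqref{e:s} is sufficient on one side of $\beta=2$.

\begin{theorem}[\cite{KLS}]\label{t:4}
Under \eqref{e:s}, the same conclusion holds for $d\ge4$, $q\in[4,\infty]$ and $\beta\in[2,\infty]$.
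\end{theorem}

\begin{theorem}[\cite{KLS}]\label{t:2}
Under \eqref{e:s}, the same conclusion holds for $d=2$, $q\in[2,4]$ and $\beta\in[1,2]$.
\end{theorem}

As in \cite{KLS}, pointwise convergence of the density follows.

\begin{corollary}\label{c:pw}
Let $d$ and $\beta<\infty$ be as in one of the theorems above, and let $s>s_d(2\beta)$. If $(f_j)_j$ is orthonormal in $H^s(\R^d)$ and $\lambda\in\ell^\beta$, then $\rho_{\gamma(t)}(x)\to\rho_{\gamma_0}(x)$ as $t\to0$ for almost every $x\in\R^d$.
\end{corollary}

\subsection{Remarks on the proof}

We keep the outer scheme of \cite{KKS, KLS}: localize the frequency, treat $\beta=1,2,\infty$, and interpolate. The cases $\beta=1,\infty$ are easy, and the difficulty lies in the case $\beta=2$.

To our knowledge, the only earlier proof of the sharp bound in that case is the one in \cite{KLS}. There the duality principle of \cite{FS17} converts it into a Schatten norm estimate. The wave kernel is decomposed dyadically in space, and each piece is rescaled and majorized by a thickened cone using Bessel asymptotics. The Fourier transform of the majorant is estimated in turn, and a further dyadic decomposition and Bernstein's inequality complete the argument.

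We use none of these steps. Cut frequency space into shells of unit thickness. For $t\in I$, the part of the density that comes from one pair of shells is a slowly varying function of $t$ times a unimodular factor, so the supremum in $t$ costs only a constant. By Plancherel's theorem, the $L^2$ norm of this part is controlled by the volume in which one shell meets a translate of the other. One application of the Cauchy--Schwarz inequality then sums over all pairs. The resulting frequency-localized bound, Proposition~\ref{p:2}, is global in $x$. It loses only $(\log N)^{1/2}$ at frequency $N$ when $d\ge3$, and nothing when $d=2$.

The individual tools are known. Proving bilinear $L^2$ estimates by Plancherel and Cauchy--Schwarz is the method of Klainerman--Machedon \cite{KM93}. Chen--Hong--Pavlovi\'c \cite{CHP17, CHP18} applied it to Strichartz estimates for densities of Hilbert--Schmidt operators under the Schr\"odinger flow. Selberg \cite{Selberg} derived the bilinear wave estimates in $\R^3$ from the volume of the intersection of two thickened spheres. Our Lemmas~\ref{l:shell} and \ref{l:bilinear} are variants of his Lemmas 1.1 and 3.1; for annuli in the plane, see Wolff \cite{Wolff}. Intersections of thickened spheres also appear in \cite{KKS}, but in physical space. An--Li--Wang \cite{ALW} recently used radial slicing and a modulation in time for the single-function estimate \eqref{e:single}. What we add is the observation that pairs of unit shells already give the sharp orthonormal maximal estimate. The proof below does not rely on any of the works cited.

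\subsection*{Notation}
We write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and $\|f\|_{H^s}=(2\pi)^{-d/2}\|\langle\xi\rangle^s\widehat f\|_{2}$. The symbol $\|\cdot\|_p$ denotes the norm of $L^p(\R^d)$. Implicit constants depend only on $d$, $s$ and the Lebesgue exponents.

\section{Preliminaries}\label{s:prelim}

Fix an integer $N\ge2$. The ball $B_N$ is the disjoint union of the shells
\[
A_a=\{\xi\in\R^d: a-1\le|\xi|<a\},\qquad a=1,\dots,N.
\]
For $1\le a,b\le N$, put
\[
V_{a,b}=\frac{N^{d-1}}{(1+|a-b|)^{\theta}},
\qquad\text{where}\quad
\theta=\begin{cases}\frac12&\text{if } d=2,\\ 1&\text{if } d\ge3.\end{cases}
\]

\subsection*{Intersection of two shells}
This is the only geometric fact that we need.

\begin{lemma}\label{l:shell}
For $1\le a,b\le N$ and $z\in\R^d$, we have $|A_a\cap(A_b+z)|\lesssim V_{a,b}$.
\end{lemma}

\begin{proof}
The intersection is empty unless $|a-b|\le1+|z|$, so it suffices to bound its measure by a constant times $N^{d-1}(1+|z|)^{-\theta}$. For $|z|\le1$ this follows from $|A_a|\lesssim N^{d-1}$.

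Let $|z|>1$, and rotate so that $z=|z|e_1$. A point $r\omega$, with $r>0$ and $\omega\in\mathbb S^{d-1}$, lies in $A_b+z$ exactly when
\[
(b-1)^2\le r^2+|z|^2-2r|z|\omega_1<b^2.
\]
For fixed $r$, this confines $\omega_1$ to an interval $J\subset[-1,1]$ of length at most $N/(r|z|)$. The zone $\{\omega\in\mathbb S^{d-1}:\omega_1\in J\}$ has surface measure
\[
c_d\int_J(1-v^2)^{\frac{d-3}2}\,\d v\lesssim|J|^\theta,
\]
because the integrand is at most $1$ if $d\ge3$, and at most $(1-|v|)^{-1/2}$ if $d=2$. Since $\theta\le d-1$ and $a\le N$, polar coordinates give
\[
|A_a\cap(A_b+z)|\lesssim\int_{a-1}^a\Big(\frac N{r|z|}\Big)^\theta r^{d-1}\,\d r\le N^{d-1}|z|^{-\theta}.\qedhere
\]
\end{proof}

\subsection*{An $L^2$ estimate for a pair of shells}
The usual bilinear estimate holds for any function of two frequencies, whether or not it is a product.

\begin{lemma}\label{l:bilinear}
For $1\le a,b\le N$ and $G\in L^2(A_a\times A_b)$,
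\[
\Big\|\iint_{A_a\times A_b}e^{ix\cdot(\xi-\eta)}G(\xi,\eta)\,\d\xi\d\eta\Big\|_{L^2_x(\R^d)}
\lesssim V_{a,b}^{1/2}\,\|G\|_{L^2(A_a\times A_b)}.
\]
\end{lemma}

\begin{proof}
Extend $G$ by zero and substitute $z=\xi-\eta$. The double integral becomes $\int e^{ix\cdot z}H(z)\,\d z$, where
\[
H(z)=\int_{A_a\cap(A_b+z)}G(\xi,\xi-z)\,\d\xi .
\]
By Cauchy--Schwarz and Lemma~\ref{l:shell}, $|H(z)|^2\lesssim V_{a,b}\int|G(\xi,\xi-z)|^2\,\d\xi$. Integrate in $z$ and apply Plancherel's theorem.
\end{proof}

\section{Proof of Theorems \ref{t:3}, \ref{t:4}, and \ref{t:2}}

Let $\mathbf B_d$ be $[1,2]$ for $d=2$, $[1,\infty]$ for $d=3$, and $[2,\infty]$ for $d\ge4$. We shall prove that
\begin{equation}\label{e:diag}
\Big\|\sup_{t\in I}\sum_j\lambda_j|e^{it\sqrt{-\Delta}}f_j|^2\Big\|_{p}\lesssim\|\lambda\|_{\ell^p},
\qquad p\in\mathbf B_d,\quad s>s_d(2p),
\end{equation}
whenever $(f_j)_j$ is orthonormal in $H^s(\R^d)$ and $\lambda_j>0$.

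The three theorems follow by applying \eqref{e:diag} to the nonzero $|\lambda_j|$ with $p=\max\{q/2,\beta\}\in\mathbf B_d$. Indeed, \eqref{e:s} gives $s>s_d(2p)$, while $L^p(B_1)\subset L^{q/2}(B_1)$ and $\ell^\beta\subset\ell^p$. By monotone convergence, it suffices to prove \eqref{e:diag} for finite systems.

\subsection{Reductions}

Let $(g_j)_j$ be a finite orthonormal system in $L^2(\R^d)$, let $N\ge2$ be an integer, and let $m$ be measurable with $|m|\le\chi_{B_N}$. For a positive sequence $\lambda$, define
\begin{equation}\label{e:uj}
u_j(x,t)=\int e^{i(x\cdot\xi+t|\xi|)}m(\xi)g_j(\xi)\,\d\xi,
\qquad
M\lambda(x)=\sup_{t\in I}\sum_j\lambda_j|u_j(x,t)|^2.
\end{equation}

We first record the two easy bounds (cf.\ \cite{KKS}). Bessel's inequality gives $\sum_j|u_j(x,t)|^2\le\|m\|_2^2\lesssim N^d$, so
\begin{equation}\label{e:infty}
\|M\lambda\|_\infty\lesssim N^d\|\lambda\|_{\ell^\infty}.
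\end{equation}
Next, $\|u_j(\cdot,t)\|_2\lesssim1$ and $\|\partial_tu_j(\cdot,t)\|_2\lesssim N$ by Plancherel's theorem. Integrate the inequality
\[
\sup_{t\in I}|u_j(x,t)|^2\le|u_j(x,0)|^2+2\int_I|u_j(x,t)|\,|\partial_tu_j(x,t)|\,\d t
\]
in $x$, use Cauchy--Schwarz, and sum against $\lambda_j$. This gives
\begin{equation}\label{e:one}
\|M\lambda\|_1\lesssim N\|\lambda\|_{\ell^1}.
\end{equation}
The main estimate is the following.

\begin{proposition}\label{p:2}
With a constant depending only on $d$,
\[
\|M\lambda\|_2\lesssim
\begin{cases}
N^{5/4}\,\|\lambda\|_{\ell^2}&\text{if } d=2,\\[2pt]
N^{d/2}(\log N)^{1/2}\,\|\lambda\|_{\ell^2}&\text{if } d\ge3.
\end{cases}
\]
\end{proposition}

We prove it in Section~\ref{s:prop}, after deducing the theorems.

\begin{proof}[Proof of Theorems \ref{t:3}, \ref{t:4}, and \ref{t:2}]
We claim that
\begin{equation}\label{e:local}
\|M\lambda\|_p\lesssim N^{2s_d(2p)}(\log N)^{1/2}\|\lambda\|_{\ell^p},\qquad p\in\mathbf B_d.
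\end{equation}
By \eqref{e:sd}, we have $2s_d(2)=1$, $2s_d(\infty)=d$, and $2s_d(4)=\max\{\frac d2,\frac{d+3}4\}$. Hence \eqref{e:one}, \eqref{e:infty} and Proposition~\ref{p:2} give the claim for $p=1,\infty,2$.

For any other $p\in\mathbf B_d$, write $\frac1p=\frac{1-\alpha}{p_0}+\frac\alpha2$ with $p_0\in\{1,\infty\}$ and $0<\alpha<1$, and normalize $\|\lambda\|_{\ell^p}=1$. The sequences $\lambda^{p/p_0}$ and $\lambda^{p/2}$ have norm one in $\ell^{p_0}$ and $\ell^2$, respectively. H\"older's inequality, first in $j$ and then in $x$, yields
\[
\|M\lambda\|_p\le\|M(\lambda^{p/p_0})\|_{p_0}^{1-\alpha}\,\|M(\lambda^{p/2})\|_2^{\alpha}.
\]
As a function of $1/p$, the exponent $s_d(2p)$ is affine on either side of $p=\frac{d+1}{d-1}$. By the definition of $\mathbf B_d$, this point does not lie strictly between $p_0$ and $2$. Thus $s_d(2p)=(1-\alpha)s_d(2p_0)+\alpha s_d(4)$, and \eqref{e:local} follows.

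Now let $p$, $s$ and $(f_j)_j$ be as in \eqref{e:diag}, and note that $s>s_d(2p)\ge\frac12$. The functions $g_j=(2\pi)^{-d/2}\langle\xi\rangle^s\widehat{f_j}$ are orthonormal in $L^2$. For $k\ge0$, let $u_{j,k}$ and $M_k$ be given by \eqref{e:uj} with
\[
N=2^{k+1},\qquad m(\xi)=2^{ks}\langle\xi\rangle^{-s}\chi_{\{2^k\le\langle\xi\rangle<2^{k+1}\}}.
\]
Then
\[
e^{it\sqrt{-\Delta}}f_j(x)=(2\pi)^{-d/2}\sum_{k\ge0}2^{-ks}u_{j,k}(x,t).
\]
By \eqref{e:one} and $s>\frac12$, this series converges uniformly in $t\in I$ for almost every $x$. Its sum is therefore the usual representative of the solution, which is continuous in $t$. The triangle inequality for the norm $\|\sup_{t\in I}(\sum_j\lambda_j|F_j|^2)^{1/2}\|_{2p}$, followed by \eqref{e:local}, gives
\begin{align*}
\Big\|\sup_{t\in I}\sum_j\lambda_j|e^{it\sqrt{-\Delta}}f_j|^2\Big\|_p^{1/2}
&\le\sum_{k\ge0}2^{-ks}\|M_k\lambda\|_p^{1/2}\\
&\lesssim\|\lambda\|_{\ell^p}^{1/2}\sum_{k\ge0}(k+1)^{1/4}\,2^{-k(s-s_d(2p))}.
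\end{align*}
The last sum is finite, which proves \eqref{e:diag}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:pw}]
The functions $\sup_{t\in I}\sum_{j>n}|\lambda_j||e^{it\sqrt{-\Delta}}f_j|^2$ decrease in $n$. By \eqref{e:diag} they tend to zero in $L^\beta(\R^d)$, hence almost everywhere. So for almost every $x$, the density $\rho_{\gamma(t)}(x)$ is a uniformly convergent sum of continuous functions of $t\in I$. Since the flow preserves orthonormality in $H^s$, the same holds on $[-\frac12,\frac12]$.
\end{proof}

\subsection{Proof of Proposition \ref{p:2}}\label{s:prop}

Set
\[
\Gamma(\xi,\eta)=m(\xi)\overline{m(\eta)}\sum_j\lambda_j\,g_j(\xi)\overline{g_j(\eta)}.
\]
The functions $g_j(\xi)\overline{g_j(\eta)}$ are orthonormal in $L^2(\R^{2d})$ and $|m|\le1$, so
\begin{equation}\label{e:Gamma}
\|\Gamma\|_{L^2(\R^{2d})}\le\|\lambda\|_{\ell^2}.
\end{equation}
Moreover, $\Gamma$ vanishes outside $B_N\times B_N$, and is therefore integrable. Expanding $|u_j|^2$ and splitting both frequencies into shells, we obtain
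\begin{equation}\label{e:split}
\sum_j\lambda_j|u_j(x,t)|^2=\sum_{a,b=1}^Ne^{it(a-b)}\rho_{a,b}(x,t),
\end{equation}
where
\[
\rho_{a,b}(x,t)=\iint_{A_a\times A_b}e^{ix\cdot(\xi-\eta)}\,e^{it\psi}\,\Gamma(\xi,\eta)\,\d\xi\d\eta,
\qquad\psi=(|\xi|-a)-(|\eta|-b).
\]

On $A_a\times A_b$ we have $|\psi|\le1$. Use the fundamental theorem of calculus in $t$, and then Lemma~\ref{l:bilinear} with $G=\Gamma$ and with $G=i\psi e^{it\psi}\Gamma$. This gives
\begin{align*}
\Big\|\sup_{t\in I}|\rho_{a,b}(\cdot,t)|\Big\|_2
&\le\|\rho_{a,b}(\cdot,0)\|_2+\int_I\|\partial_t\rho_{a,b}(\cdot,t)\|_2\,\d t\\
&\lesssim V_{a,b}^{1/2}\,\|\Gamma\|_{L^2(A_a\times A_b)}.
\end{align*}
The sets $A_a\times A_b$ are disjoint. Hence \eqref{e:split}, the Cauchy--Schwarz inequality and \eqref{e:Gamma} yield
\[
\|M\lambda\|_2\lesssim\sum_{a,b=1}^NV_{a,b}^{1/2}\,\|\Gamma\|_{L^2(A_a\times A_b)}
\le\Big(\sum_{a,b=1}^NV_{a,b}\Big)^{1/2}\|\lambda\|_{\ell^2}.
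\]
Finally,
\[
\sum_{a,b=1}^NV_{a,b}\le2N^d\sum_{n=1}^Nn^{-\theta}\lesssim
\begin{cases}
N^{5/2}&\text{if } d=2,\\
N^d\log N&\text{if } d\ge3,
\end{cases}
\]
and the proposition is proved. \qed

\end{document}
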